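# Finite mixtures and quasi-arithmetic means of strict triangular norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen recently proved that the segment joining two strict t-norms contains no t-norm other than its endpoints. We extend this to more summands and to nonlinear means. The convex hull of any $n$ strict t-norms contains at most $4^{n-1}$ t-norms. A nontrivial finite mixture is never associative if, for example, the summands are ordered or one of them has upper tail dependence. In three or more variables, a nontrivial finite mixture is never a t-norm. We also determine all pairs of strict t-norms whose weighted quasi-arithmetic mean is associative. No regularity of the generators is assumed.

## 1. Introduction

A *t-norm* is a commutative, associative, nondecreasing operation on $[0,1]$ with neutral element $1$. It is *strict* if it is continuous and strictly increasing on $(0,1]^2$. Equivalently, $T(x,y)=g^{-1}(g(x)+g(y))$ for a decreasing homeomorphism $g:(0,1]\to[0,\infty)$. The *generator* $g$ is unique up to a positive factor [6].

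### Previous results

Alsina, Frank and Schweizer [1] asked whether a nontrivial convex combination of two t-norms can be a t-norm. Negative answers were obtained in several cases:

- a common level set, by Jenei [5];
- a common diagonal, by Mesiar and Mesiarová-Zemánková [7];
- different ordinal-sum structures or Archimedean types, by Ouyang and Fang [10];
- two nilpotent t-norms, by Petrík and Sarkoci [12];
- certain regular strict t-norms, by Petrík [11].

The best previous result is due to Chen [3]: *if $T_1\ne T_2$ are strict and $0<\lambda<1$, then $\lambda T_1+(1-\lambda)T_2$ is not associative.* This settles the question for two continuous t-norms. All these results concern two summands and the arithmetic mean.

### New results

**Theorem 1.** *The convex hull of any $n$ strict t-norms contains at most*
$$N(n)=n+2\sum_{k=3}^n\binom nk3^{k-2}\le 4^{n-1}$$
*t-norms. For $n=3$ it contains at most four.*

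The case $N(2)=2$ is Chen's theorem. The next theorem excludes all nontrivial mixtures under any one of five conditions.

**Theorem 2.** *Let $T_1,\dots,T_n$ be strict, let $\lambda_i>0$ with $\sum\lambda_i=1$, and suppose that $T_0=\sum\lambda_iT_i$ is associative. Then $T_1=\dots=T_n$ in each of the following cases.*

* **(a)** *$\sum\lambda_iT_i(T_i(x,y),z)=T_0(T_0(x,y),z)$ for all $x,y,z$.*
* **(b)** *$T_1,\dots,T_n$ are pairwise comparable in the pointwise order, or each is comparable with $T_0$.*
* **(c)** *$T_1,\dots,T_n$ have the same level set $\{T_i=c\}$ for one $c\in(0,1)$, or the same diagonal near $1$.*
* **(d)** *For some $i\in\{0,\dots,n\}$, $\limsup_{x\uparrow1}(1-T_i(x,x))/(1-x)<2$.*
* **(e)** *For some $i\in\{0,\dots,n\}$, the generator of $T_i$ is not locally bi-Lipschitz on $(0,1)$.*

By (a), in every dimension $d\ge3$, a finite mixture of distinct strict Archimedean copulas is never Archimedean: set all but three variables equal to $1$. By (d), a bivariate Gumbel or Joe copula with parameter greater than $1$ is not a finite mixture of other strict t-norms.

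For nonlinear means, let $\psi$ be a decreasing homeomorphism of $(0,1)$ onto $J=(\ell,L)$. Adding a constant, we may assume $\ell\in\{0,-\infty\}$. The weighted quasi-arithmetic mean of the $T_i$ is $\psi^{-1}(\sum\lambda_i\psi(T_i))$, extended continuously to $[0,1]^2$. Put
$$S_i(x,y)=\psi\bigl(T_i(\psi^{-1}(x),\psi^{-1}(y))\bigr)=\phi_i(f_i(x)+f_i(y)),\qquad x,y\in J.$$
Here $f_i:J\to(0,\infty)$ is an increasing homeomorphism and $\phi_i=f_i^{-1}$.

**Theorem 3.** *Let $T_1\ne T_2$ be strict and $0<\lambda<1$. The mean $\psi^{-1}(\lambda\psi(T_1)+(1-\lambda)\psi(T_2))$ is associative if and only if $L=\infty$ and one of the following holds.*

* **(I)** *$\ell=0$ and $S_i(x,y)=x+y+c_ixy$ with $c_1,c_2\ge0$.*
* **(II)** *For some $\xi\in J$, the functions $f_1,f_2$ are proportional on $(\ell,\xi]$ and both affine on $[\xi,\infty)$.*

Chen's theorem is the case $\psi(x)=1-x$. For the geometric mean, (I) is the Gumbel–Barnett family. For the harmonic mean, it is the Hamacher (Ali–Mikhail–Haq) family. These two families are known to be closed under the respective means [9, Chapter 4]. Theorem 3 finds every other solution, for every mean.

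I do not determine whether, for $n\ge3$, the finitely many exceptional mixtures allowed by Theorem 1 ever occur. Any such mixture must violate all of (a)–(e).

The proofs do not rely on Chen's theorem. Arguments adapted from [3] are credited where they appear.

## 2. Common levels and regularity

In Sections 2 and 3, $\psi$ and $n$ are arbitrary. We assume that $T_1,\dots,T_n$ are **not all equal** and that their mean $T_0$ is associative. Then $T_0$ is strict.

Unsubscripted symbols such as $S,f,F$ denote vectors indexed by $i=1,\dots,n$. Operations on them are componentwise, and $\mathbb E\,p=\sum_{i=1}^n\lambda_ip_i$. Thus $S_0=\mathbb E\,S$.

We use two standard facts. Translation is continuous in $L^1$. A monotone homeomorphism is locally absolutely continuous (AC) exactly when it maps null sets to null sets. Lebesgue measure is denoted by $m$.

Let $F_i=f_i\circ\phi_0$ and $G_i=F_i^{-1}$, viewed as homeomorphisms of $[0,\infty)$. Put $\Sigma_i(s,t)=G_i(F_i(s)+F_i(t))$. Then
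$$\phi_0(s+t)=\mathbb E\,\phi_0(\Sigma(s,t)).\tag{1}$$
Every term is increasing. Hence, for $s<s'$ and $j\ge1$,
$$0\le\lambda_j\bigl[\phi_0(\Sigma_j(s',t))-\phi_0(\Sigma_j(s,t))\bigr]\le\phi_0(s'+t)-\phi_0(s+t).\tag{2}$$

Call $z>0$ a *common level* if $F_i(s)+F_i(z-s)=F_i(z)$ for all $i$ and all $s\in[0,z]$.

**Lemma 4.** *If $z$ is a common level, then every $F_i$ is linear on $[0,z]$.*

The proof combines the symmetry used by Jenei [5] with the uniqueness argument for additive sets in tomography [4].

*Proof.* Fix $0<z'<z$ and put $t=z-z'$. For $0\le i\le n$, let
$$B_i=\{(s,u)\in[0,z']^2:F_i(s)+F_i(u)\le F_i(z')\}.$$
Since $z$ is common, the defining inequality is equivalent to $u\le z-\Sigma_i(s,t)$.

Define a finite measure of full support on $[0,z']$ by $\mu[0,u]=\phi_0(z)-\phi_0(z-u)$. By (1), the function $\mathbb E\mathbf 1_B-\mathbf 1_{B_0}$ has zero $\mu$-integral in $u$ for each $s$. By symmetry, the same holds with $s$ and $u$ exchanged. Therefore
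$$\mathbb E\iint(\mathbf 1_B-\mathbf 1_{B_0})(s,u)\,(s+u-z')\,d\mu(s)\,d\mu(u)=0.$$
Each integrand is nonnegative, because $B_0=\{s+u\le z'\}$.

If the boundary curve of $B_i$ left the line $s+u=z'$, the corresponding integrand would be positive on a nonempty open set. So $z'$ is common. Thus $F_i(s+t)=F_i(s)+F_i(t)$ whenever $s+t\le z$, and $F_i$ is linear on $[0,z]$. ∎

Let $a$ be the supremum of the common levels, with $a=0$ if there are none. By Lemma 4, $a<\infty$.

If $s+t\le a$, then every $\Sigma_i(s,t)$ equals $s+t$. Otherwise every $\Sigma_i(s,t)$ exceeds $a$. So (1) does not depend on the values of $\phi_0$ on $(0,a)$. **If $a>0$, we replace $\phi_0$ on $(0,a]$ by an increasing affine function with the same value at $a$**, and change $J,f_i,\phi_i,S_i$ accordingly. Put $J_+=\phi_0((a,\infty))$.

**Lemma 5.** *Each $F_i$ is Lipschitz on bounded intervals, and each $G_i$ is locally AC. Each $f_i$ is locally bi-Lipschitz on $J_+$.*

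*Proof.* Let $\nu=d\phi_0$ be the Stieltjes measure, and let $\omega=\phi_0'$.

*Step 1: $\omega$ is locally bounded away from zero on $(a,\infty)$.* Let $z_0>a$. Since $z_0$ is not common, there are $j$, $c>0$ and $0<s_1<s_2<z_0$ such that $\Phi=\phi_0\circ\Sigma_j$ satisfies
$$|\Phi(s_2,z-s_2)-\Phi(s_1,z-s_1)|\ge c$$
for all $z$ near $z_0$.

Put $h=(s_2-s_1)/k$. Join these two points by a staircase of $2k$ steps between the lines $s+t=z$ and $s+t=z+h$. By (2) and symmetry,
$$c\lambda_j\le2k\,[\phi_0(z+h)-\phi_0(z)].$$
Letting $k\to\infty$ proves the claim. In particular, $m\ll\nu$ on $(a,\infty)$.

The next two steps adapt [3, Proposition 5.2]. They use the following consequence of (1), valid for Borel sets $K$:
$$\nu(K+t)=\mathbb E\,\nu(\Sigma(K,t)).\tag{3}$$

*Step 2: every $G_j$ is locally AC.* Otherwise there is a compact $K\subset(a,\infty)$ with $m(K)>0$ and $m(F_j(K))=0$. We may choose $K$ to be null for the singular part of $\nu$.

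By Tonelli's theorem, $d\phi_j(F_j(K)+u)=0$ for almost every $u>0$. So $\nu(\Sigma_j(K,t))=0$ along a sequence $t\downarrow0$. Translation continuity and compactness give, respectively,
$$\liminf_{t\downarrow0}\nu(K+t)\ge\nu(K),\qquad \limsup_{t\downarrow0}\nu(\Sigma_i(K,t))\le\nu(K).$$
Now (3) gives $\nu(K)\le(1-\lambda_j)\nu(K)$. This is impossible, since $0<\nu(K)<\infty$.

*Step 3: every $F_j$ is locally AC.* Let $K\subset(a,\infty)$ be compact and null. For almost every $t$ we have $\nu(K+t)=0$. By (3) and Step 1, $m(\Sigma_j(K,t))=0$ for these $t$.

Hence the continuous function $r\mapsto\int_{F_j(K)}G_j'(u+r)\,du$ vanishes on a dense subset of $(0,\infty)$, and so everywhere. Integrating over $0<r<1$ gives
$$\int_{F_j(K)}[G_j(u+1)-G_j(u)]\,du=0.$$
Thus $F_j(K)$ is null, which proves the claim.

It follows that $F_j'$, $G_j'$ and $\phi_j'$ are positive almost everywhere. By (2),
$$\lambda_j\,\phi_j'(F_j(s)+F_j(t))\,F_j'(s)\le\omega(s+t)\quad\text{a.e.}\tag{4}$$

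*Step 4: every $F_j$ is Lipschitz on bounded intervals.* Multiply (4) by $\min(1,F_j'(t))$ and integrate over $1<t<2$. This gives
$$\lambda_jF_j'(s)H(F_j(s))\le\phi_0(s+2)-\phi_0(s+1),$$
where
$$H(u)=\int_{F_j(1)}^{F_j(2)}\phi_j'(u+r)\min(1,G_j'(r))\,dr.$$
The function $H$ is continuous and positive on $[0,\infty)$, so the claim follows.

*Step 5: $\phi_0$ is locally Lipschitz on $(a,\infty)$.* Take $z_0$ and $j$ as in Step 1, and put $P_u(r)=G_j(r)+G_j(u-r)$. For $u=F_j(z_0)$ this function of $r$ is nonconstant. So there are a compact interval $I\subset(0,F_j(z_0))$ and $c>0$ with $m(P_u(I))\ge2c$ for all $u$ near $F_j(z_0)$.

For small $h>0$, let $\delta(r)=G_j(u+h-r)-G_j(u-r)$. Then $\int_I\delta\le Ch$, so the set $E=\{r\in I:\delta(r)>Mh\}$ has measure at most $C/M$. Since $|P_u'(r)|\le G_j'(r)+G_j'(u-r)$, we can choose $M$, independently of $u$ and $h$, so that $m(P_u(E))\le c$.

The set $Y=P_u(I\setminus E)$ then has measure at least $c$ and lies in a fixed compact subset of $(0,\infty)$. By (2),
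$$\lambda_j[\phi_j(u+h)-\phi_j(u)]\le\phi_0(p+Mh)-\phi_0(p)\qquad(p\in Y).$$
The integral of the right side over $Y$ is $O(h)$. Thus $\phi_j$ is Lipschitz near $F_j(z_0)$. By Step 4, $\phi_0=\phi_j\circ F_j$ is Lipschitz near $z_0$.

*Step 6: conclusion.* Let $j\ge1$ be arbitrary and let $u_0>F_j(a)$. By (4) and Step 5, $\phi_j'(u)F_j'(s)\le C$ for almost all $(s,u)$ with $s$ small and $u$ near $u_0$. Fix a suitable $s$ with $F_j'(s)>0$. This shows that the locally AC function $\phi_j=\phi_0\circ G_j$ is Lipschitz near $u_0$. Finally, $f_j=F_j\circ f_0$ is locally Lipschitz on $J_+$ by Steps 1 and 4. ∎

In particular, all $f_i$ and $\phi_i$ are locally AC on their whole domains.

## 3. A variance inequality

Put $v_i=1/f_i'$ and $w_i=v_0/v_i$. Throughout this section, $t=f_0(y)$. Then $w(y)=F'(t)$, which is bounded as $y\downarrow\ell$.

The chain rule gives
$$v_i(x)\,\partial_1S_i=v_i(S_i)=v_i(y)\,\partial_2S_i\quad\text{a.e.}\tag{5}$$
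Differentiate $S_0=\mathbb E\,S$ in $y$. For almost every $y$, the vector $b=w(y)$ satisfies
$$\mathbb E\bigl[b\,v(S(x,y))\bigr]=v_0(S_0(x,y))\quad\text{for a.e. }x.\tag{6}$$

Let $R\subset J$ be a full-measure set of such $y$ at which all $f_i'$ exist and are finite and positive. We also require the points of $R\cap J_+$ to be Lebesgue points of all $v_i$. For $x\in R$,
$$S_i(x,y)-x=v_i(x)f_i(y)+o(t)\qquad(y\downarrow\ell).\tag{7}$$
As in [3, Lemma 3.1], it follows that every cluster point $A$ of $F(t)/t$ at $0$ satisfies
$$\mathbb E[Av]=v_0\quad\text{on }R.\tag{8}$$

**Lemma 6.** *Fix such an $A$, and fix $x_1<x_2$ in $R\cap J_+$. Let $y\downarrow\ell$ along a sequence, and let $b=b(y)\ge0$ be bounded vectors satisfying (6). Then*
$$\Bigl[\mathbb E\bigl[b\,v(x)\,(v(x)f(y)-v_0(x)t)\bigr]\Bigr]_{x=x_1}^{x=x_2}\ge2\int_{x_1}^{x_2}\mathbb E[(A-b)v]\,dx-o(t+|A-b|).$$
*The left side is $O(t)$.*

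*Proof.* Put $p_i=\partial_1S_i(x,y)$ and $e=\mathbb E[(A-b)v]=v_0-\mathbb E[bv]$. Consider the locally Lipschitz function
$$W(x)=\sum_{i=1}^n\lambda_ib_i\int_{S_0(x,y)}^{S_i(x,y)}v_i(z)\,dz,\qquad x\in J_+.$$
By (5),
$$W'=\mathbb E[b\,v(x)p^2]-v_0(x)p_0^2+e(S_0)p_0.$$
Condition (6) says that $\mathbb E[b\,v(x)p]=v_0(x)p_0$. Using $p_i^2\ge2p_ip_0-p_0^2$, we obtain
$$W'\ge e(x)p_0^2+e(S_0)p_0.$$

By Lemma 5 and translation continuity, $p_0\to1$ boundedly and in measure on $[x_1,x_2]$. So the integral of the right side over $[x_1,x_2]$ is $2\int_{x_1}^{x_2}e+o(|A-b|)$. By (7) and the Lebesgue point property, $W(x_2)-W(x_1)$ equals the left side of the assertion up to $o(t)$. ∎

**Lemma 7.** *The generators can be normalized so that $F_i(t)/t\to1$ for all $i$. Then $v_0=\mathbb E\,v$ on $R$. Moreover, $w\to1$ in density: for each $\delta>0$, the set of $t$ with $|w(y)-1|\ge\delta$ has density zero at $0$.*

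*Proof.* For $a>0$ this follows from Lemma 4 and (8). Let $a=0$.

Let $\mathcal B$ be the compact set of cluster points of $w(y)$ as $y\downarrow\ell$ in $R$. Lemma 6 gives $\mathbb E[bv]\ge v_0$ on $R$ for every $b\in\mathcal B$. Let $\mathcal B_0$ consist of those $b\in\mathcal B$ for which equality holds throughout $R$.

Since $F(t)/t$ is an average of $w$, each of its cluster points $A$ lies in the convex hull of $\mathcal B$. By (8), $A$ is then a convex combination of points of $\mathcal B_0$.

For $b\in\mathcal B_0$ we have $\mathbb E[b/w(y)]=1$ on $R$. Letting $w(y)\to b$ gives $\sum_{b_i>0}\lambda_i=1$, so all $b_i$ are positive. If also $b'\in\mathcal B_0$, letting $w(y)\to b'$ gives $\mathbb E[b/b']=1$. By symmetry $\mathbb E[b/b'+b'/b]=2$, which forces $b=b'$.

Thus $F(t)/t$ converges to a positive vector, which we normalize to $1$. Now (8) gives $\mathbb E[1/w]=1$. Hence
$$\frac1t\int_0^t\mathbb E\frac{(F'-1)^2}{F'}=\frac{\mathbb E\,F(t)}t-1\longrightarrow0.$$
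Since $F'$ is bounded near $0$, the last assertion follows. ∎

We keep this normalization, and use the inner product $\langle p,q\rangle=\mathbb E[pq]$ and its norm. Define
$$\gamma=\frac v{v_0}-1,\qquad \sigma^2=\mathbb E(v-v_0)^2=v_0^2|\gamma|^2.$$
Then $\mathbb E\gamma=0$. Also $\gamma$ is bounded, since $0<v_i\le v_0/\lambda_i$.

Let $\Theta\subset\mathbb R^n$ be the set of cluster points of $\gamma(y)/t$ as $y\downarrow\ell$ in $R$.

**Proposition 8.** *There are $\delta,C>0$ such that, for $y\in R$ near $\ell$,*
$$|\gamma(y)|<\delta\ \Longrightarrow\ |\gamma(y)|\le Ct.\tag{9}$$
*The set $\Theta$ is nonempty and compact. For $\theta\in\Theta$ and $x_1<x_2$ in $R\cap J_+$,*
$$\sigma^2(x_2)-\sigma^2(x_1)\ge2\int_{x_1}^{x_2}\langle\theta,\gamma(x)\rangle\,v_0(x)\,dx.\tag{10}$$

*Proof.* Note that $1-w=\gamma+O(|\gamma|^2)$ as $\gamma\to0$.

Suppose that (9) fails. Then $a=0$, and there are $y_k\downarrow\ell$ in $R$ with
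$$\gamma(y_k)\to0,\qquad |\gamma(y_k)|/t_k\to\infty,\qquad \gamma(y_k)/|\gamma(y_k)|\to e.$$
Apply Lemma 6 with $b=w(y_k)$ and divide by $|\gamma(y_k)|$. This gives $\langle e,v\rangle\le0$ on $R$. Since $\mathbb E\,e=0$, we get $\langle e,\gamma(y_k)\rangle\le0$ for every $k$. Hence $|e|^2\le0$, contradicting $|e|=1$.

By (9) and Lemma 7, $\Theta$ is compact and nonempty. To prove (10), apply Lemma 6 with $b=w(y)$ along a sequence on which $\gamma(y)/t\to\theta$, and divide by $t$. ∎

## 4. Proof of Theorem 2

Take $\psi(x)=1-x$, and suppose that the $T_i$ are not all equal. Then $\sigma>0$ somewhere on $R\cap J_+$. We first observe that
$$\sigma\text{ cannot be nondecreasing on }R\cap J_+.\tag{11}$$
Indeed, $\gamma$ is bounded, so $v_0$ would then be bounded away from zero near $1$. This contradicts $\int^1dx/v_0=\infty$.

By (10) and (11), $0\notin\Theta$. In particular, $a=0$.

**(a)** The hypothesis reads $S_0(S_0(x,y),z)=\mathbb E\,S(S(x,y),z)$. Subtract $S_0(x,y)=\mathbb E\,S(x,y)$, divide by $f_0(z)$, and let $z\downarrow0$. By (7), condition (6) holds with $b=1$ for every $y$. Lemma 6 with $b=A=1$, divided by $t$, shows that $\sigma$ is nondecreasing. This contradicts (11).

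**(b)** By (7), $S_i\le S_j$ implies $v_i\le v_j$ on $R$. Let $\theta\in\Theta$.

If the summands form a chain, then $\theta$ and $\gamma(x)$ are ordered alike and have mean zero. Chebyshev's sum inequality gives $\langle\theta,\gamma(x)\rangle\ge0$. If each summand is comparable with $T_0$, then each $\gamma_i$ has constant sign, so $\theta_i\gamma_i(x)\ge0$. In both cases (10) contradicts (11).

**(c)** A level set shared by $T_1,\dots,T_n$ is also a level set of $T_0$, which gives $a>0$. A common diagonal near $1$ gives $F_i(2t)=2F_i(t)$ for small $t$. Since $F_i(t)/t\to1$, it follows that $F_i(t)=t$ near $0$. Again $a>0$, a contradiction.

**(e)** Since $a=0$, this contradicts Lemma 5.

**(d)** Regard $\gamma$ and $\sigma$ as functions of $t$, and put $\omega=\phi_0'$. Then $\sigma=\omega|\gamma|$. Since $0\notin\Theta$, we have $|\gamma(t)|\ge ct$ almost everywhere on some interval $(0,t_1)$.

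By (10), $d(\sigma^2)\ge2\omega^2\langle\theta,\gamma\rangle\,dt$ as measures, for every $\theta\in\Theta$. Taking the supremum over a countable dense subset of $\Theta$ gives
$$d(\sigma^2)\ge2k\sigma^2\,dt,\qquad k=\max_{\theta\in\Theta}\frac{\langle\theta,\gamma\rangle}{|\gamma|^2}.$$
The function $k$ is locally bounded on $(0,t_1)$.

On the set where $|\gamma|<\delta$, (9) shows that $\operatorname{dist}(\gamma/t,\Theta)\to0$. There $k\ge(1-o(1))/t$. The complementary set has density zero at $0$, and $k$ is bounded on it. Therefore
$$\int_t^{t_1}k\ge(1-o(1))\log(1/t).$$

Gronwall's inequality gives $\sigma=O(t^{1-\varepsilon})$ for each $\varepsilon\in(0,1)$. Hence $\omega=O(t^{-\varepsilon})$ and $\phi_0(t)=O(t^{1-\varepsilon})$. By Lemma 7, the same bound holds for every $\phi_i$.

Hypothesis (d), however, gives $q<2$ with $\phi_i(2t)\le q\,\phi_i(t)$ for small $t$. Then $\phi_i(2^{-j})\ge c'q^{-j}$ for large $j$. This is a contradiction when $\varepsilon$ is small. ∎

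## 5. Proof of Theorem 3

### Sufficiency

Family (I) is affine in its parameter, so it is closed under convex combinations.

In (II), normalize the generators to a common function $f$ on $(\ell,\xi]$. Consider the generator that continues $f$ with slope $1/c$. If $f(x\wedge\xi)+f(y\wedge\xi)\le f(\xi)$, the resulting operation does not depend on $c$. Otherwise it equals
$$\xi+(x-\xi)_++(y-\xi)_++c\,[f(x\wedge\xi)+f(y\wedge\xi)-f(\xi)].$$
This is again affine in $c$.

### Necessity

We use Sections 2 and 3 with $n=2$. Put
$$r=1/w,\qquad\rho=r_1-r_2=\frac{v_1-v_2}{v_0},\qquad D=S_1-S_2.$$
The function $\rho$ is bounded, is not almost everywhere zero, and tends to $0$ in density at $\ell$.

We start with an identity from [3, Lemmas 3.2 and 3.3]. By (6) and symmetry, the vector $V=v(S)/v_0(S_0)$ satisfies
$$\mathbb E[Vw(x)]=\mathbb E[Vw(y)]=1\quad\text{a.e.}$$
Since $\mathbb E\,r=1$, this system has the unique solution $V=r(x)r(y)$ whenever $\rho(x)\ne\rho(y)$. On that set, (5) gives $\partial_2D=\rho(x)\,\partial_2S_0$.

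Shrink $R$ so that this holds for every $x\in R$ and almost every such $y$. For $x\in J$, let $C(x)$ be the set of limits of $\rho(x_k)$ with $x_k\in R$ and $x_k\to x$. Constant sequences are allowed.

By translation continuity, the map
$$x\mapsto\partial_2S_i(x,\cdot)=\phi_i'(f_i(x)+f_i(\cdot))f_i'(\cdot)$$
is continuous into $L^1_{\rm loc}$. Hence, for all $x\in J$ and $c\in C(x)$,
$$\partial_2D(x,y)=c\,\partial_2S_0(x,y)\quad\text{for a.e. }y\text{ with }\rho(y)\ne c.\tag{12}$$

**Case 1: some $C(x)$ contains two points.** Since $\partial_2S_0>0$ almost everywhere, (12) shows that $\rho$ takes only these two values almost everywhere. By Lemma 7, one value is $0$, and $0\in\Theta$. Call the other value $c$.

By (10), $|\rho|v_0$ is nondecreasing on $R\cap J_+$. So there is $\xi\in J$, with $\xi\ge\inf J_+$, such that $\rho=0$ almost everywhere below $\xi$ and $\rho=c$ almost everywhere above $\xi$.

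For $y<\xi<x$, integrating (12) from $\ell$ gives $D(x,y)=c\,(S_0(x,y)-x)$. Applying (12) with the variables exchanged shows that $D(x,y)$ is independent of $x\in(\xi,L)$. Thus the positive number $S_0(x,y)-x$ is independent of $x\in(\xi,L)$.

This forces $L=\infty$. By (7), $v_0$ is constant above $\xi$, and hence so are $v_1$ and $v_2$. This is (II). The conclusion is unaffected by the change of coordinate made below $J_+$.

**Case 2: every $C(x)$ is a singleton.** Then $\rho|_R$ extends to a continuous, nonconstant function on $J$. Let $K$ be the closed set of points near which it is not constant.

Only countably many level sets of $\rho$ have positive measure. So each $x\in K$ is a limit of points whose level sets are null. Integrating (12) at those points and passing to the limit gives
$$D(x,y)=\rho(x)\,(S_0(x,y)-x)\qquad(x\in K,\ y\in J).\tag{13}$$
By symmetry,
$$\rho(x)(S_0(x,y)-x)=\rho(y)(S_0(x,y)-y)\qquad(x,y\in K).\tag{14}$$
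Since $\rho(K)=\rho(J)\ne\{0\}$, it follows that $\rho$ has constant nonzero sign and that $|\rho|$ is strictly increasing on $K$.

We claim that $K=J$. A component of $J\setminus K$ cannot have both endpoints in $K$, by strict monotonicity. It cannot have left endpoint $\ell$, because $\rho\to0$ in density. The remaining possibility is $K=(\ell,\beta]$. For $x>\beta$, integrating (12) gives $D(x,\beta)=\rho(\beta)(S_0(x,\beta)-x)$. But (13) gives $D(\beta,x)=\rho(\beta)(S_0(x,\beta)-\beta)$, a contradiction.

So $K=J$ and $a=0$. Put $g=1/\rho$. This function is strictly monotone, and $|g(y)|\to\infty$ as $y\downarrow\ell$. By (14),
$$S_0(x,y)-x=g(x)\frac{x-y}{g(y)-g(x)}\qquad(x\ne y).\tag{15}$$
Compare (15) with (7) at two values of $x$, and let $y\downarrow\ell$. This gives, for some $\kappa\ne0$,
$$v_0=qg,\qquad v_1-v_2=q,\qquad q(x)=\begin{cases}\kappa x,&\ell=0,\\ \kappa,&\ell=-\infty.\end{cases}$$

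Thus $v_0$ is continuous and positive, so $S_0$ is $C^1$. By (14), $g$ is $C^1$, and hence so is $v_0$. Substituting (15) into $v_0(x)\partial_1S_0=v_0(y)\partial_2S_0$ gives
$$(q(x)+q(y))(g(y)-g(x))=(y-x)\bigl(q(x)g'(x)+q(y)g'(y)\bigr).$$
Add $(q(y)-q(x))(g(x)+g(y))$ to both sides. Since $q$ is affine, we obtain
$$2(v_0(y)-v_0(x))=(y-x)(v_0'(x)+v_0'(y)).$$
This identity shows that $v_0$ is $C^2$. Applying $\partial_x\partial_y$ shows that $v_0''$ is constant.

So $v_1,v_2$ are polynomials of degree at most two, and $\int^Ldx/v_i=\infty$. If $L$ were finite, both would vanish at $L$, contrary to $q(L)\ne0$. Hence $L=\infty$, and both are affine.

Positivity and the convergence of $\int_\ell dx/v_i$ now force $\ell=0$ and $v_i(x)=v_i(0)(1+c_ix)$, with $v_i(0)>0$ and $c_i\ge0$. This is (I). ∎

## 6. Proof of Theorem 1

Take $\psi(x)=1-x$, so that $J=(0,1)$. By Carathéodory's theorem, a t-norm in the hull other than the $T_i$ lies in the open simplex spanned by $k\ge2$ affinely independent $T_i$. By Theorem 3, $k\ge3$. It suffices to show that each such simplex contains at most $2\cdot3^{k-2}$ t-norms, and at most one if $k=3$.

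Fix such a simplex, with vertices $T_1,\dots,T_k$ and open weight simplex $\Delta$. Assume that some weight $\lambda^0\in\Delta$ gives a t-norm. By Theorem 2 and Lemma 7, the $f_i$ are locally bi-Lipschitz, and we may normalize them so that $f_i/f_1\to1$ at $0$. Write
$$S_\lambda=\sum\lambda_iS_i,\qquad v_\lambda=\sum\lambda_iv_i,\qquad f_\lambda(x)=\int_0^x\frac{dz}{v_\lambda(z)}.$$

**Lemma 9.** *For $\lambda\in\Delta$, the operation $S_\lambda$ is associative if and only if*
$$v_\lambda(x)\,\partial_1S_\lambda=v_\lambda(y)\,\partial_2S_\lambda\quad\text{a.e.}\tag{16}$$
*In that case $f_\lambda$ is its generator, and $f_\lambda/f_1\to1$ at $0$.*

*Proof.* If $S_\lambda$ is associative, all assertions follow from Lemma 7 and (5).

Conversely, $v_\lambda$ is bounded above and below by positive multiples of $v_{\lambda^0}$. So $f_\lambda$ is a locally bi-Lipschitz bijection from $J$ onto $(0,\infty)$. In the coordinates $s=f_\lambda(x)$ and $t=f_\lambda(y)$, equation (16) says that the locally Lipschitz function $S_\lambda$ depends only on $s+t$. Letting $t\downarrow0$ identifies it as $f_\lambda^{-1}(s+t)$. ∎

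Equation (16) is quadratic in $\lambda$. Expanding its coefficient functions in a basis of their span turns it into finitely many homogeneous quadratic equations. Thus the associative weights form $Z\cap\Delta$, where $Z$ is a real algebraic set defined by quadrics in a $(k-1)$-dimensional affine space.

**Proposition 10.** *The set $Z\cap\Delta$ is finite.*

*Proof.* An infinite semialgebraic set contains an injective analytic semialgebraic arc [2, §2.9]. Suppose that $Z\cap\Delta$ contains such an arc.

Normalize and compactify its complex Zariski closure. This gives a compact connected Riemann surface $\mathcal C$ on which the $\lambda_i$ are meromorphic. After shrinking, the arc lifts to an open analytic arc $I\subset\mathcal C$. Write $S_\tau,v_\tau$ for $S_{\lambda(\tau)},v_{\lambda(\tau)}$, and likewise $f_\tau$ for $\tau\in I$. Fix a base point $o\in I$.

Let $\mathcal L_0$ be the span of the functions $\lambda_i$ on $\mathcal C$. Its members are determined by their values on any infinite set. Since it is finite-dimensional, pointwise convergence on $I$ is convergence in $\mathcal L_0$. Choose a basis $\mu_1,\dots,\mu_d$ dual to evaluation at suitable points $\tau_1,\dots,\tau_d\in I$. Then
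$$v_\tau(z)=\sum_j\mu_j(\tau)u_j(z),\qquad u_j=v_{\tau_j}.\tag{17}$$

Call $z\in J$ *fixed* if the curve $\{S_\tau=z\}$ is the same for all $\tau\in I$, and *moving* otherwise. The moving levels form a nonempty open set.

*Step 1: on each interval of moving levels, the $u_j$ agree almost everywhere with analytic algebraic functions.*

Let $z_0$ be moving. For a suitable $x<z_0$, the solution $y(\tau)$ of $S_\tau(x,y)=z_0$ is nonconstant. The sections are locally bi-Lipschitz, so for nearby parameters
$$|y(\tau')-y(\tau)|\asymp|S_{\tau'}(x,y(\tau))-S_\tau(x,y(\tau))|.$$
Thus $y(\tau)$ is locally Lipschitz, and $\partial_\tau S_\tau\ne0$ at $(x,y(\tau))$ for a set of $\tau$ of positive measure.

We can therefore choose triples $(\eta_l,x_l,y_l)$, for $1\le l\le d$, with $\eta_l\in I$ and
$$S_{\eta_l}(x_l,y_l)=z_0,\qquad\partial_\tau S_\tau(x_l,y_l)\big|_{\tau=\eta_l}\ne0,\qquad\det(\mu_j(\eta_l))\ne0.$$
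By (5) and Fubini's theorem, almost every $(x,y)$ satisfies
$$v_\tau(S_\tau(x,y))=v_\tau(x)\,\partial_1S_\tau(x,y)\quad\text{for a.e. }\tau\in I.$$
After a small perturbation of the triples, this holds at each $(x_l,y_l)$. Denote the right side there by $Q_l(\tau)$. It is meromorphic on $\mathcal C$.

Let $\eta_l(z)$ be the local inverse of $\tau\mapsto S_\tau(x_l,y_l)$. For almost every $z$ near $z_0$,
$$\sum_j\mu_j(\eta_l(z))\,u_j(z)=Q_l(\eta_l(z))\qquad(1\le l\le d).$$
The coefficients and right sides are analytic algebraic functions of $z$. Cramer's rule proves the claim. From now on we use the analytic representatives.

*Step 2: the moving levels form an interval $(c,1)$.*

Suppose that $(\alpha,\beta)$ is a component with $\beta<1$. By Step 1 and the local bounds on $v_\tau$, the limit $v_\tau(\beta-)$ exists and is positive for $\tau\in I$. As a function of $\tau$, it belongs to $\mathcal L_0$.

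For $x\in(\alpha,\beta)$, choose $y$ so that $(x,y)$ lies on the fixed curve of level $\beta$. The left derivative of $S_\tau(\cdot,y)$ at $x$ is $v_\tau(\beta-)/v_\tau(x)$. So this function of $\tau$ also lies in $\mathcal L_0$.

The divisor of $\tau\mapsto v_\tau(x)$ is therefore bounded above and below by divisors independent of $x$. Hence only finitely many functions $\tau\mapsto v_\tau(x)/v_o(x)$ occur. By continuity, this function is independent of $x\in(\alpha,\beta)$.

It follows that $F_\tau=f_\tau\circ f_o^{-1}$ is affine on $[f_o(\alpha),f_o(\beta)]$, where $f_o(0)=0$. A fixed level $z$ makes $F_\tau'$ invariant under $s\mapsto f_o(z)-s$ on $(0,f_o(z))$. If $\alpha>0$, the reflections for $\alpha$ and $\beta$ show that $F_\tau'$ has period $f_o(\beta)-f_o(\alpha)$ on $(0,f_o(\beta))$.

Whether or not $\alpha>0$, we conclude that $F_\tau$ is linear on $[0,f_o(\beta)]$. Then all levels below $\beta$ are fixed, a contradiction. This proves Step 2.

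If $c>0$, all levels up to $c$ are fixed. With our normalization, this gives $f_\tau=f_o$ on $(0,c]$.

*Step 3: an analytic family of meromorphic functions.*

Put $\Omega=J^2$ if $c=0$, and $\Omega=(c,1)\times(0,c)$ if $c>0$. Use the coordinates $(x,t)$ on $\Omega$, with $t=f_o(y)$. For $\tau\in I$, the function $S_\tau$ is real analytic in these coordinates, and
$$v_\tau(S_\tau)=r_\tau(y)\,\partial_tS_\tau,\qquad r_\tau(y)=v_\tau(y)/v_o(y).\tag{18}$$
If $c>0$, then $r_\tau(y)=1$.

Let $\mathcal L\subset\mathcal L_0$ be spanned by the functions $\tau\mapsto S_\tau(x,y)$ with $(x,y)\in\Omega$. These depend real analytically on $(x,t)$ as elements of $\mathcal L$. As $y\downarrow0$,
$$S_\tau(x,y)\to x,\qquad \frac{S_\tau(x,y)-x}{t}\to v_\tau(x).\tag{19}$$
So $\mathcal L$ contains the constants and the functions $\tau\mapsto v_\tau(x)$ for $x>c$. On $(c,1)$ we may therefore choose (17) with all $\mu_j\in\mathcal L$.

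Let $P$ be the finite set of poles of members of $\mathcal L$. It is nonempty, since otherwise $v_\tau$ would not depend on $\tau$. On a dense open subset of $\Omega$, the function $\tau\mapsto S_\tau(x,y)$ has, at each point of $P$, a pole of the largest order occurring in $\mathcal L$.

In this subset, choose a point at which $1-S_\tau$ has the largest number of distinct zeros. On a small disc $U$ around it, the zeros $\zeta_j(x,t)$ lie outside $P$, have constant multiplicities $m_j$, and depend real analytically on $(x,t)$.

Consider the meromorphic function
$$H(\tau)=\frac{r_\tau(y)\,\partial_tS_\tau(x,y)}{1-S_\tau(x,y)}.$$
In a local coordinate on $\mathcal C$, its residue at $\zeta_j$ is
$$m_j\,r_{\zeta_j}(y)\,\partial_t\zeta_j.\tag{20}$$

*Step 4: at each point of $U$, the function $H$ is regular at some $\zeta_j$.*

Let $\Gamma$ be the compact Riemann surface of the function field generated by $z$ and the $u_j$ on $(c,1)$. The interval $(c,1)$ lifts to an arc in $\Gamma$, which tends to a point $p$ as $z\uparrow1$.

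Each $u_j$ has a Puiseux expansion there. Its leading exponent is at least $1$, because $\int^1dz/u_j=\infty$. So every $u_j/(1-z)$ is regular at $p$.

Fix a point of $U$. The arc $\tau\mapsto(\tau,S_\tau(x,y))$, for $\tau\in I$, lies on the compact algebraic curve
$$\{(\tau,q)\in\mathcal C\times\Gamma:S_\tau(x,y)=z(q)\}.$$
Take the normalization of an irreducible component containing infinitely many points of this arc. Both projections are nonconstant, hence surjective. By (17), (18) and the identity theorem,
$$H(\tau)=\sum_j\mu_j(\tau)\frac{u_j(q)}{1-z(q)}$$
on this component.

Choose a point above $p$. Its first coordinate satisfies $S_\tau(x,y)=1$, so it is one of the $\zeta_j$ and lies outside $P$. The right side is regular there, which proves Step 4.

*Step 5: contradiction.*

By (20), at each point of $U$ one of the finitely many analytic functions $\partial_t\zeta_j$ and $r_{\zeta_j}(y)$ vanishes. So one of them vanishes identically.

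Suppose that $\partial_t\zeta_j\equiv0$, and fix $x$. Then $S_\zeta(x,y)=1$ for one $\zeta\notin P$ and an interval of $y$. By analyticity, this holds on the whole section of $\Omega$. It contradicts the first limit in (19), which holds in $\mathcal L$ and hence at $\zeta$.

Suppose instead that $r_{\zeta_j}(y)\equiv0$. Then $c=0$. For fixed $y$, the function $\tau\mapsto r_\tau(y)$ has finitely many zeros, so $\zeta_j$ is independent of $x$. The same contradiction follows with $x$ and $y$ exchanged. ∎

By Proposition 10, every point of $Z\cap\Delta$ is a connected component of $Z$. Milnor's theorem [8, Theorem 2] states that a real algebraic subset of $\mathbb R^m$ defined by equations of degree at most $d$ has total Betti number at most $d(2d-1)^{m-1}$. With $d=2$ and $m=k-1$, this gives
$$|Z\cap\Delta|\le2\cdot3^{k-2}.$$
Summing over the simplices and adding the $n$ vertices gives the bound $N(n)$. The inequality $N(n)\le4^{n-1}$ follows by expanding $(1+3)^n$.

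Finally, let $k=3$. By (5), equation (16) holds at the vertices, so it has no terms $\lambda_i^2$. Dividing by $\lambda_1\lambda_2\lambda_3$ makes it linear and homogeneous in $(1/\lambda_1,1/\lambda_2,1/\lambda_3)$. Two distinct solutions in $\Delta$ would therefore give infinitely many. By Proposition 10, there is at most one. This completes the proof of Theorem 1. ∎
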